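\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Harnack estimate]{A short proof of the Harnack estimate and of Perelman's bounds for the Fano K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Harnack estimate of Jian, Song and Tian for the K\"ahler-Ricci flow on Fano manifolds from the monotonicity of Perelman's entropy, by differentiating a single $L^p$ norm. No heat kernel, reduced distance or non-collapsing theorem is needed. Together with the maximum principle, the same computation gives Perelman's scalar curvature and diameter bounds.
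\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold of complex dimension $n$, and let $\omega_0\in c_1(X)$ be a K\"ahler form, where $c_1(X)$ is normalized to be the class of the Ricci form. The K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-\ric(\omega),\qquad \omega(0)=\omega_0,
\end{equation}
has a smooth solution for $t\in[0,1)$, with $[\omega(t)]=(1-t)c_1(X)$. We use the Riemannian metric $g(t)=2\omega(t)(\cdot,J\cdot)$, so that
\[
\partial_tg=-2\ric(g),\qquad R=\operatorname{tr}_\omega\ric(\omega),\qquad \Delta=\operatorname{tr}_\omega\ddbar .
\]
Another choice of the constant factor in $g$ would affect only the constants in the theorems below. With $g_0=g(0)$ and $V=\vol(X,g_0)$, we have
\begin{equation}\label{volume}
\vol(X,g(t))=(1-t)^nV.
\end{equation}

The purpose of this note is to give a short proof of the following Harnack estimate, which is the main theorem of \cite{JST}.

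\begin{theorem}[Jian-Song-Tian]\label{harnack}
There is a constant $C_0=C_0(n,X,g_0)$ with the following property. Let $B>0$ and $T\in[1/2,1)$, and let $v$ be a positive $C^1$ function on $X\times[2T-1,T]$ such that
\begin{equation}\label{hyp}
\frac{|\partial_tv|}{v}+\frac{|\nabla v|^2}{v^2}\le\frac{B}{1-t}.
\end{equation}
Then
\[
\sup_Xv(\cdot,T)\le e^{C_0(1+B)}\inf_Xv(\cdot,T).
\]
\end{theorem}

Its application in \cite{JST} is to Perelman's estimates, which we also prove in full.

\begin{theorem}[Perelman]\label{perelman}
There is a constant $C=C(n,X,g_0)$ such that, for every $t\in[0,1)$,
\begin{enumerate}
\item $\sup_XR(\cdot,t)\le C(1-t)^{-1}$,
\item $\diam(X,g(t))\le C(1-t)^{1/2}$.
\end{enumerate}
\end{theorem}

Equivalently, the normalized metrics $(1-t)^{-1}g(t)$ have bounded scalar curvature and diameter. These bounds are the starting point of the work on the Hamilton-Tian conjecture in \cite{TZ,Bam18,CW}.

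The proof of Theorem \ref{harnack} in \cite{JST}, like that of its localized version in \cite{JST2}, combines Perelman's reduced distance and differential Harnack inequality with Bamler's theory \cite{Bam20} of $H_n$-centers, Nash entropy and Gaussian heat kernel bounds. Theorem \ref{harnack} also follows from Theorem \ref{perelman}(2), by integration along a geodesic. That route requires all of Perelman's argument \cite{SeT}: the estimates for the Ricci potential, $\kappa$-noncollapsing, and a contradiction argument on large annuli. Recently Jian and Song \cite{JS1} extended Theorem \ref{perelman}(1) to all finite time singularities of the compact K\"ahler-Ricci flow, using Bamler's compactness and structure theory. Each of these proofs uses the monotonicity of Perelman's entropy. We show that for Theorem \ref{harnack} nothing more is needed.

The argument has three steps.
\begin{enumerate}
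\item Rescale the time interval to $[0,1]$, and let $f$ be a suitable multiple of $\log v$. For a value $a$ of $f(\cdot,1)$, we differentiate the $L^p$ norm of $1/\cosh(f-a)$, letting $p$ grow from $1$ to $\infty$. The scalar curvature in the entropy cancels the derivative of the volume form, and we obtain a lower bound for the $L^1$ norm at time $0$.
\smallskip
\item Integrating in $a$ bounds the oscillation of $f(\cdot,1)$ by the total volume. This proves Theorem \ref{harnack}.
\smallskip
\item As in \cite{JST}, Theorem \ref{harnack} applied to the Ricci potential bounds the scalar curvature. Steps (1) and (2), applied to a constant family of metrics, then bound the diameter.
\end{enumerate}

The idea that each level of $f$ must account for a definite amount of volume comes from \cite{JST}. Differentiating an $L^p$ norm with a moving exponent is the method of Gross and Davies \cite{Da}. It was brought to the Ricci flow by Zhang \cite{Zh} and Ye \cite{Ye}, and the absorption of $R$ by the volume form is familiar from heat kernel estimates on evolving manifolds (cf.\ \cite{BY}). For exponentials of Lipschitz functions on a fixed space the method is Herbst's argument, which is known to give diameter bounds \cite{BL,Le}; see also \cite{BGL} for Hamilton-Jacobi equations. Our contribution is to apply it, along the flow, to functions that satisfy only \eqref{hyp}, and to replace the packing of balls by an integration over levels. Sections \ref{sec:pot} and \ref{sec:grad} are a streamlined form of known arguments, included to make the proof of Theorem \ref{perelman} complete.

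\section{The Harnack estimate}\label{sec:harnack}

\subsection{Preliminaries on the entropy}

Let $(M,g)$ be a closed Riemannian manifold of real dimension $m$. For $\sigma>0$ and a positive $C^1$ function $\rho$ with $\int_M\rho\,dV=1$, Perelman's entropy is
\[
\cW(g,\rho,\sigma)=\int_M\Big(\sigma\big(|\nabla\log\rho|^2+R\big)-\log\rho\Big)\rho\,dV-\frac m2\log(4\pi\sigma)-m.
\]
Put $\mu(g,\sigma)=\inf_\rho\cW(g,\rho,\sigma)$. By approximation, the infimum is the same over smooth $\rho$. Clearly $\mu(cg,c\sigma)=\mu(g,\sigma)$ for $c>0$, and a bound $\mu(g,\sigma)\ge-A$ gives
\begin{equation}\label{LS}
\int_M\rho\log\rho\,dV\le\sigma\int_M\big(|\nabla\log\rho|^2+R\big)\rho\,dV-\frac m2\log\sigma+A
\end{equation}
for all such $\rho$. The one substantial result we quote is Perelman's monotonicity \cite[Section 3]{Per} (see also \cite{KL}): if $\partial_tg=-2\ric(g)$ on a closed manifold, then
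\begin{equation}\label{mono}
\mu(g(t),\sigma)\ge\mu(g(0),\sigma+t)\qquad\text{for all }\sigma>0,\ t\ge0
\end{equation}
for which $g(t)$ is defined. It has the following standard consequence for \eqref{flow}.

\begin{lemma}\label{entropy}
There is $A=A(n,X,g_0)\ge0$ such that
\[
\mu\big((1-T)^{-1}g(t),\sigma\big)\ge-A\qquad\text{for }0\le t\le T<1,\quad 0<\sigma\le2.
\]
\end{lemma}

\begin{proof}
By scaling and \eqref{mono}, the left side is at least $\mu(g_0,t+\sigma(1-T))$, and $t+\sigma(1-T)\le2$. So it suffices to bound $\mu(g_0,\sigma)$ from below for $0<\sigma\le2$.

The fixed metric $g_0$ satisfies a Gagliardo-Nirenberg-Sobolev inequality $\int\psi^{2+2/n}\le S\int(|\nabla\psi|^2+\psi^2)$ for positive $\psi$ with $\int\psi^2=1$. Take $\psi=\sqrt\rho$ and put $I=\int|\nabla\log\rho|^2\rho$. Jensen's inequality and $\log x\le x$ give
\[
\int\rho\log\rho\le n\log\int\rho^{1+1/n}\le n\log\big(S(1+I)\big)\le\sigma(1+I)+n\log\frac{nS}{\sigma}.
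\]
Hence $\cW(g_0,\rho,\sigma)\ge-2(1+\sup_X|R_{g_0}|)-n\log(4\pi nS)-2n$.
\end{proof}

\subsection{An oscillation estimate}

The next proposition contains the whole argument. It will be applied with $L=0$ to a Ricci flow, and later to a constant family of metrics with $R\le L$.

\begin{proposition}\label{key}
Let $\hat g_s$, $s\in[0,1]$, be a smooth family of metrics on a closed connected manifold $M$ of real dimension $m$, with volume forms $dV_s$ and scalar curvatures $R_s$. Assume that, for some constants $A,L\ge0$,
\[
\mu(\hat g_s,\sigma)\ge-A\quad(0<\sigma\le2),\qquad \partial_s\,dV_s\le(L-R_s)\,dV_s .
\]
Then every $f\in C^1(M\times[0,1])$ with $|\partial_sf|\le1$ and $|\nabla f|_{\hat g_s}\le1$ satisfies
\[
\osc_Mf(\cdot,1)\le\pi e^{A+L+m+3}\vol(M,\hat g_0).
\]
\end{proposition}

\begin{proof}
Let $a$ be a value of $f(\cdot,1)$ and put $\phi=-\log\cosh(f-a)$. Then
\[
|\partial_s\phi|\le1,\qquad|\nabla\phi|\le1,\qquad\max_M\phi(\cdot,1)=0.
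\]
For $s\in[0,1)$ define
\[
p=(1-s)^{-1/2},\qquad N(s)=\frac1p\log\int_Me^{p\phi}\,dV_s,\qquad\rho=e^{p(\phi-N)}.
\]
Thus $\rho\,dV_s$ is a probability measure. Differentiating $N$ and using $\log\rho=p(\phi-N)$, we find
\begin{equation}\label{Nprime}
\begin{split}
N'&=\frac{p'}{p}\int_M(\phi-N)\rho\,dV_s+\int_M(\partial_s\phi)\rho\,dV_s+\frac1p\int_M\rho\,\partial_s\,dV_s\\
&\le\frac{p'}{p^2}\int_M\rho\log\rho\,dV_s+1+L-\frac1p\int_MR_s\rho\,dV_s .
\end{split}
\end{equation}
Apply \eqref{LS} with $\sigma=p/p'=2/p^2\in(0,2]$. Since $|\nabla\log\rho|\le p$, this gives
\[
\int_M\rho\log\rho\,dV_s\le\frac p{p'}\int_MR_s\rho\,dV_s+2+m\log p+A.
\]
When we insert this in \eqref{Nprime}, the two curvature terms cancel and leave
\begin{equation}\label{ode}
N'\le1+L+\frac{p'}{p^2}\,(A+2+m\log p).
\end{equation}
Since $\int_1^\infty p^{-2}\,dp=\int_1^\infty p^{-2}\log p\,dp=1$, it follows that
\[
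N(s)\le N(0)+A+L+m+3\qquad\text{for all }s\in[0,1).
\]

For every $\varepsilon>0$ there is a nonempty open set on which $\phi(\cdot,s)\ge-\varepsilon$ for all $s$ near $1$. Its volume stays bounded away from zero as $s\to1$, while $p\to\infty$. Hence $\liminf_{s\to1}N(s)\ge0$, and therefore
\begin{equation}\label{level}
\int_M\frac{dV_0}{\cosh(f(\cdot,0)-a)}=e^{N(0)}\ge e^{-(A+L+m+3)}.
\end{equation}

As $M$ is connected, the values $a$ of $f(\cdot,1)$ fill an interval of length $\osc_Mf(\cdot,1)$. Integrate \eqref{level} over this interval. By Fubini's theorem and $\int_{\mathbb R}dx/\cosh x=\pi$, the integral of the left side is at most $\pi\vol(M,\hat g_0)$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{harnack}}

For $s\in[0,1]$, put
\[
t=2T-1+s(1-T),\qquad\hat g_s=\frac{g(t)}{1-T},\qquad f(\cdot,s)=\frac{\log v(\cdot,t)}{1+B}.
\]
The family $\hat g_s$ is a Ricci flow, so $\partial_s\,dV_s=-R_s\,dV_s$. It satisfies the entropy hypothesis of Proposition \ref{key} by Lemma \ref{entropy}, and $\vol(X,\hat g_0)=2^nV$ by \eqref{volume}. Since $1-t\ge1-T$, the assumption \eqref{hyp} gives
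\[
|\partial_sf|\le\frac B{1+B}\le1,\qquad|\nabla f|^2_{\hat g_s}\le\frac B{(1+B)^2}\le1.
\]
Proposition \ref{key} with $m=2n$ and $L=0$ now yields
\[
\osc_X\log v(\cdot,T)\le C_0(1+B),\qquad C_0=2^n\pi e^{A+2n+3}V.\qquad\qed
\]

\begin{remark}
No curvature bound along the flow was used, not even a lower bound for $R$. The K\"ahler structure entered only through the volume formula \eqref{volume}.
\end{remark}

\section{The Ricci potential and its normalization}\label{sec:pot}

We turn to Theorem \ref{perelman}. From now on $\tau=1-t$, $\Box=\partial_t-\Delta$, and all constants depend only on $n$, $X$ and $g_0$.

By the $\partial\overline\partial$-lemma there is a smooth function $w_0$ with $\ddbar w_0=\omega_0-\ric(\omega_0)$. Define $w$ on $X\times[0,1)$ by
\[
\partial_tw=n-\tau R,\qquad w(\cdot,0)=w_0.
\]
Up to a constant, $w$ is the Fano case of the potential used in \cite[Section 4]{JS1}. Since $\partial_t\ric(\omega)=\ddbar R$, the two sides of
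\begin{equation}\label{pot}
\ddbar w=\omega-\tau\ric(\omega)
\end{equation}
have the same time derivative. They agree at $t=0$, so \eqref{pot} holds for all $t$. Its trace is $\Delta w=n-\tau R$, and thus $\Box w=0$.

By the maximum principle, $\min_Xw(\cdot,t)$ is nondecreasing and at most $\max_Xw_0$. Let $b$ be its limit as $t\to1$, and set
\[
u=w-b+K\tau,\qquad K=n+1+\sup_X|R(\cdot,0)|.
\]
This is a limiting form of the comparison function in \cite[Section 5]{JST}. One smooth function now serves for all times.

\begin{lemma}\label{norm}
For every $t\in[0,1)$ we have $\tau\le\min_Xu(\cdot,t)\le K\tau$.
\end{lemma}

\begin{proof}
The upper bound holds because $\min_Xw(\cdot,t)\le b$. Next, $\Box R=2|\ric|^2$ gives $R\ge-\sup_X|R(\cdot,0)|$, so $\partial_tw\le K-1$. For $t<t'<1$ we obtain
\[
w(\cdot,t)\ge\min_Xw(\cdot,t')-(K-1)(t'-t).
\]
Letting $t'\to1$ gives $w\ge b-(K-1)\tau$, that is, $u\ge\tau$.
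\end{proof}

We record the equations for $u$. We have
\begin{equation}\label{ev1}
\Delta u=n-\tau R,\qquad\Box u=-K,\qquad\Box|\nabla u|^2=-2|\nabla^2u|^2,
\end{equation}
the last by Bochner's formula along the Ricci flow. By \eqref{pot}, the $J$-invariant part of the real Hessian $\nabla^2u$ is $\frac12g-\tau\ric$. Therefore
\begin{equation}\label{ev2}
\begin{split}
\Box(\tau^2R)&=2\tau^2|\ric|^2-2\tau R\\
&=2\big|\tfrac12g-\tau\ric\big|^2-n\le2|\nabla^2u|^2.
\end{split}
\end{equation}

\section{Gradient and Laplacian estimates}\label{sec:grad}

The following estimates are Perelman's \cite{SeT}, in a normalization equivalent to that of \cite{JST}. We prove them with differences in place of the usual quotients.

\begin{proposition}\label{grad}
There are constants $\Lambda_1,\Lambda_2>0$ such that, on $X\times[0,1)$,
\[
|\nabla u|^2\le\Lambda_1u,\qquad\tau^2R\le\Lambda_2u.
\]
\end{proposition}

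\begin{proof}
Since $u(\cdot,0)\ge1$, we can choose $\Lambda_1>2K$ so that $F=|\nabla u|^2-\Lambda_1u$ is negative at $t=0$. Suppose that $F$ vanishes somewhere, and consider a zero at the earliest time. At this point $\Box F\ge0$, $|\nabla u|^2=\Lambda_1u>0$, and $\nabla F=0$. The last equation reads $2\nabla^2u(\nabla u,\cdot)=\Lambda_1\,du$, so $\Lambda_1/2$ is an eigenvalue of $\nabla^2u$. Then \eqref{ev1} gives
\[
0\le\Box F=-2|\nabla^2u|^2+K\Lambda_1\le-\tfrac12\Lambda_1^2+K\Lambda_1<0,
\]
which is absurd. Hence $F<0$ everywhere.

Next choose $\Lambda_2$ so large that $G=\tau^2R+2|\nabla u|^2-\Lambda_2u$ is negative at $t=0$ and
\[
\Lambda_2-2\Lambda_1-n>\sqrt{nK\Lambda_2}.
\]
At an earliest zero of $G$, the first estimate and Lemma \ref{norm} give
\[
\tau^2R\ge(\Lambda_2-2\Lambda_1)u\ge(\Lambda_2-2\Lambda_1)\tau,
\]
so $-\Delta u=\tau R-n>\sqrt{nK\Lambda_2}$. By \eqref{ev1}, \eqref{ev2} and $(\Delta u)^2\le2n|\nabla^2u|^2$, at this point
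\[
0\le\Box G\le-2|\nabla^2u|^2+K\Lambda_2\le-\frac{(\Delta u)^2}{n}+K\Lambda_2<0.
\]
Hence $G<0$ everywhere, and the second estimate follows.
\end{proof}

\section{Upper bounds for the scalar curvature and the diameter}

\begin{proof}[Proof of Theorem \ref{perelman}]
We have $\partial_tu=n-K-\tau R$ and $-K\le\tau R\le\Lambda_2u/\tau$. Since $u\ge\tau$, it follows that
\[
\frac{|\partial_tu|}{u}+\frac{|\nabla u|^2}{u^2}\le\frac{2K+\Lambda_2+\Lambda_1}{\tau}.
\]
Theorem \ref{harnack} with $v=u$, together with Lemma \ref{norm}, gives $u\le C\tau$ for $t\in[1/2,1)$. The same bound holds on $X\times[0,1/2]$ by compactness. By Proposition \ref{grad}, $\tau R\le L$ for a constant $L\ge0$. This proves (1).

For (2), fix $t\in[0,1)$ and consider the constant family $\hat g_s\equiv\tau^{-1}g(t)$. It has volume $V$ and scalar curvature at most $L$, so $\partial_s\,dV_s=0\le(L-R_s)\,dV_s$. The entropy hypothesis holds by Lemma \ref{entropy} with $T=t$. By Proposition \ref{key}, every smooth function $f$ on $X$ with $|\nabla f|_{\hat g_0}\le1$ has oscillation at most $\pi e^{A+L+2n+3}V$. The supremum of these oscillations is the diameter of $\hat g_0$, as one sees by smoothing distance functions. Therefore
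\[
\diam(X,g(t))\le\pi e^{A+L+2n+3}\,V\,(1-t)^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Bakry, D. and Ledoux, M. {\em Sobolev inequalities and Myers's diameter theorem for an abstract Markov generator}, Duke Math. J. 85 (1996), 253--270

\bibitem{Bam18} Bamler, R. {\em Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. (2) 188 (2018), 753--831

\bibitem{Bam20} Bamler, R. {\em Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093

\bibitem{BGL} Bobkov, S., Gentil, I. and Ledoux, M. {\em Hypercontractivity of Hamilton-Jacobi equations}, J. Math. Pures Appl. 80 (2001), 669--696

\bibitem{BY} Buzano, R. and Yudowitz, L. {\em Gaussian upper bounds for the heat kernel on evolving manifolds}, arXiv:2007.07112

\bibitem{CW} Chen, X.X. and Wang, B. {\em Space of Ricci flows (II), part B: weak compactness of the flows}, J. Differential Geom. 116 (2020), 1--123

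\bibitem{Da} Davies, E.B. {\em Heat kernels and spectral theory}, Cambridge University Press, 1989

\bibitem{JS1} Jian, W. and Song, J. {\em Type I estimates for the K\"ahler-Ricci flow I}, arXiv:2609.39620

\bibitem{JST} Jian, W., Song, J. and Tian, G. {\em A new proof of Perelman's scalar curvature and diameter estimates for the K\"ahler-Ricci flow on Fano manifolds}, arXiv preprint, October 2023

\bibitem{JST2} Jian, W., Song, J. and Tian, G. {\em Finite time singularities of the K\"ahler-Ricci flow}, arXiv:2310.07945

\bibitem{KL} Kleiner, B. and Lott, J. {\em Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2855

\bibitem{Le} Ledoux, M. {\em Spectral gap, logarithmic Sobolev constant, and geometric bounds}, Surveys in Differential Geometry IX, International Press, 2004, 219--240

\bibitem{Per} Perelman, G. {\em The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159

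\bibitem{SeT} Sesum, N. and Tian, G. {\em Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008), 575--587

\bibitem{TZ} Tian, G. and Zhang, Z.L. {\em Regularity of K\"ahler-Ricci flows on Fano manifolds}, Acta Math. 216 (2016), 127--176

\bibitem{Ye} Ye, R. {\em The logarithmic Sobolev and Sobolev inequalities along the Ricci flow}, Commun. Math. Stat. 3 (2015), 1--36

\bibitem{Zh} Zhang, Q.S. {\em A uniform Sobolev inequality under Ricci flow}, Int. Math. Res. Not. (2007), arXiv:0706.1594

\end{thebibliography}

\end{document}
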